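\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}
\usepackage{geometry}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mld}{\mathrm{mld}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Mor}{\mathrm{Mor}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Minimal log discrepancy and polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

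\begin{abstract}
We give a short proof of the theorem of Li and Zhou that an $n$-dimensional isolated Fano cone singularity has minimal log discrepancy at most $n$. We work with polynomial curves on the cone itself. One Jacobian computation and one rescaling argument then replace the theory of twisted stable maps.
\end{abstract}

\maketitle

\section{Introduction and main result}

The minimal log discrepancy (mld) measures how mild a singularity is, and its conjectural behavior governs the termination of flips. Shokurov predicted that it never exceeds the dimension, which is its value at a smooth point. This is a special case of Ambro's lower semicontinuity conjecture \cite{Amb99}. An \emph{isolated Fano cone singularity} $o\in X$ is a complex affine variety with Kawamata log terminal (klt) singularities, smooth away from $o$, with a $\bC^*$-action that contracts it to $o$. The purpose of this note is to give an elementary proof of the following result.

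\begin{thm}[{Li--Zhou \cite[Theorem 1.1]{LZ25}}]\label{thm-main}
Every $n$-dimensional isolated Fano cone singularity $o\in X$ satisfies $\mld(o,X)\le n$.
\end{thm}

Li and Zhou run Mori's bend-and-break \cite{Mori79} on the Fano orbifold $(X\setminus o)/\bC^*$, as Chen and Tseng \cite{CT09} had done on other Deligne--Mumford stacks. Their proof rests on a formula for the mld in terms of twisted sectors \cite{LZ24}, deformations of maps between stacks \cite{Ols06}, Riemann--Roch on twisted curves \cite{AGV08}, and the valuative criterion for twisted stable maps \cite{AV02}. A recent preprint of Landi \cite{Lan26} treats lower semicontinuity in general, by motivic integration on crepant resolutions by Artin stacks. According to \cite{GNS26}, J.~Liu has also announced a general proof, which we have not seen. None of these results is used here.

We keep Mori's use of Frobenius, and the key idea of Li and Zhou that the mld should be compared with the dimension of a family of rational curves of minimal degree. The simplification comes from not taking the quotient. A curve is then a tuple of rational functions that solves the equations of $X$, and the solutions with bounded poles form an affine cone. This has three consequences.
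\begin{enumerate}
\item A single substitution, depending on a rational number $t$, does all the local work (Lemma \ref{lem-chart}). For $t>0$ it bounds the mld. For $t<0$ it reduces the dimension count to the classical one on a smooth variety.
\item Curves degenerate because a map from a cone to a variety of smaller dimension has a positive-dimensional fiber through the vertex. One rescaling, the same in every genus, then produces a new curve (Proposition \ref{prop-break}). Neither the rigidity lemma nor stable reduction is needed.
\item In characteristic $p$ we prove an inequality between weights. It requires no tameness, and no curve has to be lifted to characteristic zero.
\end{enumerate}
These devices have precedents. The cones of solutions are affine versions of spaces of quasimaps (see \cite{CCK15}), the substitution is a weighted N\'eron dilatation (see \cite[\S 3.2]{BLR90}), and the rescaling is a non-archimedean form of the reparametrization of Zalcman and Brody \cite{Zal75,Bro78}. The proof occupies \S\ref{sec-proof}. In \S\ref{sec-orb} we translate it into the language of \cite{LZ25}.

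\section{Proof of the main result}\label{sec-proof}

Besides basic facts on fiber dimension, log resolutions and reduction modulo $p$, we use two textbook results.
\begin{itemize}
\item \emph{Mori's estimate} \cite[Theorem 2.6]{Deb01}. Over an algebraically closed field, let $\sigma\colon C\to W$ be a morphism from a smooth projective curve of genus $g$ to a quasi-projective variety that is smooth along $\sigma(C)$. Then $\dim_{[\sigma]}\Mor(C,W)\ge \deg\sigma^*T_W+(1-g)\dim W$.
\item \emph{Weierstrass preparation.} If a power series in $s$ over a complete discrete valuation ring has nonzero reduction, of order $d$, then it is a unit times a monic polynomial that reduces to $s^d$.
\end{itemize}

A normal curve is smooth, so we assume $n\ge 2$. Homogeneous generators of the coordinate ring embed $X$ in an affine space. If $mK_X$ is Cartier, the graded Nakayama lemma gives a homogeneous generator $\Omega$ of $\cO(mK_X)$. We are therefore in the following setting with $k=\bC$. We will also use it with $k=\overline{\bF}_p$.

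\medskip
\noindent\textbf{Setting.} $X\subset\bA^N_k$ is a closed normal subvariety of dimension $n\ge2$, invariant under the action $\lambda\cdot x=(\lambda^{a_1}x_1,\dots,\lambda^{a_N}x_N)$ with $a_i\in\bZ_{>0}$. The complement $X^\circ$ of the origin $o$ is smooth. It carries a nowhere vanishing $m$-canonical form $\Omega$ with $\lambda^*\Omega=\lambda^{mr}\Omega$, where $r\in\frac1m\bZ$.
\medskip

For $t\in\bQ$, let $L_t\subset\bA^N$ be the subspace on which $x_i=0$ whenever $ta_i\notin\bZ$, and let $\pi_t\colon\bA^N\to L_t$ be the coordinate projection. Given $S\subset\{1,\dots,N\}$, we call $(t,S)$ \emph{admissible at $\xi$} if $\xi\in X^\circ\cap L_t$ and $(dx_j)_{j\in S}$ is a basis of $T^*_\xi X$. Such an $S$ exists for every $\xi\in X^\circ\cap L_t$. We call $(t,S)$ \emph{admissible} if it is admissible at some point, and we put
\[
A(t,S)=rt+\sum_{j\in S}\big(\lceil ta_j\rceil-ta_j\big).
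\]
Admissibility is unchanged when $t$ is replaced by $-t$, and
\begin{equation}\label{eq-dual}
n-A(-t,S)=A(t,S)+e,\qquad\text{where } e=\#\{j\in S: ta_j\in\bZ\}.
\end{equation}

Introduce a variable $s$ and substitute $x_i=s^{\lceil ta_i\rceil}u_i$. Let $W_t\subset\bA^1_s\times\bA^N_u$ be the closure of $\{s\ne0,\ x\in X\}$. It is a variety of dimension $n+1$.

\begin{lem}\label{lem-chart}
Let $(t,S)$ be admissible at $\xi$, and let $w=(0,u)$ be a point of $W_t$ with $\pi_t(u)=\xi$. Then $W_t$ is smooth at $w$, with \'etale coordinates $s$ and $(u_j)_{j\in S}$. As a relative form over $\bA^1_s$, near $w$,
\[
\Omega=(\text{unit})\cdot s^{mA(t,S)}\Big(\bigwedge_{j\in S}du_j\Big)^{\otimes m}.
\]
\end{lem}

\begin{proof}
For a weighted homogeneous polynomial $P(x)$, set $\tilde P=s^{-\lceil t\deg P\rceil}P$. This turns a monomial $x^\alpha$ of $P$ into $u^\alpha$ times $s$ to the power $\sum_i\alpha_i\lceil ta_i\rceil-\lceil t\deg P\rceil\ge0$, so $\tilde P\in k[s,u]$. If $P(\xi)\neq0$, some monomial of $P$ involves only variables with $ta_i\in\bZ$. Then $t\deg P\in\bZ$, and for every monomial of $P$ the exponent of $s$ is $\sum_i\alpha_i(\lceil ta_i\rceil-ta_i)$. Hence
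\begin{equation}\label{eq-unit}
P(\xi)\ne0\quad\Longrightarrow\quad t\deg P\in\bZ\ \text{ and }\ \tilde P(w)=P(\xi)\neq0 .
\end{equation}

Say $S=\{1,\dots,n\}$. By admissibility there are homogeneous $P_{n+1},\dots,P_N$ in the ideal of $X$ such that $\Delta=\det(\partial P_i/\partial x_j)_{i,j>n}$ is nonzero at $\xi$. After permuting the $P_i$, the diagonal entries are nonzero at $\xi$ too. So $t(\deg P_i-a_i)$ is an integer by \eqref{eq-unit}, and it equals $\lceil t\deg P_i\rceil-\lceil ta_i\rceil$. The chain rule now gives
\[
\det(\partial\tilde P_i/\partial u_j)_{i,j>n}=s^{-t\deg\Delta}\Delta=\tilde\Delta,
\]
which is nonzero at $w$. Thus near $w$ the $\tilde P_i$ define a smooth variety with \'etale coordinates $s,u_1,\dots,u_n$. It contains $W_t$ and has the same dimension, so the two agree near $w$.

By normality, $(dx_1\wedge\dots\wedge dx_n)^{\otimes m}=J\Omega$ for a homogeneous polynomial $J$ of degree $m(\sum_{j\le n}a_j-r)$. Since $J(\xi)\ne0$, \eqref{eq-unit} shows that $J=s^{t\deg J}\tilde J$ with $\tilde J$ a unit at $w$. Substituting $dx_j=s^{\lceil ta_j\rceil}du_j$ gives the formula for $\Omega$.
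\end{proof}

We first apply the lemma with $t>0$.

\begin{prop}\label{prop-mld}
Let $k=\bC$ and let $X$ be klt. Then $\mld(o,X)\le A(t,S)$ for every admissible pair with $t>0$. In particular, taking $t=1$, we have $r>0$.
\end{prop}

\begin{proof}
Let $(t,S)$ be admissible at $\xi$. The line $\{u=\xi\}$ lies in $W_t$, because for $s\ne0$ the corresponding $x$ is in the orbit of $\xi$. So Lemma \ref{lem-chart} applies at $w=(0,\xi)$. Let $\Gamma$ be the component of $\{s=0\}$ through $w$. The birational morphism $W_t\to\bA^1\times X$ contracts $\Gamma$ to $(0,o)$, and by the lemma the log discrepancy of $\Gamma$ over $\bA^1\times X$ is $1+A(t,S)$.

Take a resolution $X'\to X$ that is an isomorphism over $X^\circ$ and whose fiber over $o$ is a simple normal crossing divisor $\sum E_i$. The $E_i$ have log discrepancies $\alpha_i\ge\mld(o,X)>0$. The pair $(\bA^1\times X',\{s=0\}+\sum\bA^1\times E_i)$ has simple normal crossings, so it is log canonical \cite[Corollary 2.31]{KM98}. For $\Gamma$ this says
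\[
1+A(t,S)\ge\ord_\Gamma(s)+\sum_i\alpha_i\ord_\Gamma(\bA^1\times E_i).
\]
The center of $\Gamma$ lies in some $\{0\}\times E_i$, so the right side is at least $1+\mld(o,X)$.
\end{proof}

It remains to find an admissible pair with $t>0$ and $A(t,S)\le n$. Let $C$ be a smooth projective curve of genus $g$, and let $f=(f_1,\dots,f_N)\neq0$ be a tuple of rational functions on $C$ that satisfies the equations of $X$. For $z\in C$ put
\[
\ord_zf=\min_i\frac{\ord_z f_i}{a_i}.
\]
Fix a uniformizer $s$ at $z$. If $\ord_zf\ge -t$, let $\xi_i$ be the coefficient of $s^{-ta_i}$ in $f_i$, which is zero when $ta_i\notin\bZ$. We call $\xi=(\xi_i)$ the \emph{coefficient of $f$ in order $-t$}. It is the value at $s=0$ of the Puiseux series $s^{t}\cdot f$, so $\xi\in X\cap L_t$. Moreover $\xi\ne o$ if and only if $\ord_zf=-t$.

We call $f$ \emph{zero-free} if $t_z:=-\ord_zf\ge0$ for all $z\in C$, and then we call $D=\sum t_z z$ its \emph{polar divisor}. Such an $f$ maps $C\setminus\Supp D$ to $X^\circ$. The tuples that satisfy the equations of $X$ and have poles bounded by $D$ form a closed subset
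\[
M(D)\subset\bigoplus_{i=1}^N H^0\big(C,\cO(\lfloor a_iD\rfloor)\big).
\]
Applying Lemma \ref{lem-chart} with negative $t$ bounds its dimension from below.

\begin{prop}\label{prop-bend}
Let $f$ be zero-free with polar divisor $D=\sum t_zz$. For $z\in\Supp D$, choose $S_z$ so that $(t_z,S_z)$ is admissible at the coefficient of $f$ in order $-t_z$ at $z$. Then
\[
\dim_fM(D)\ge n-(n+3)g-\sum_{z\in\Supp D}A(-t_z,S_z).
\]
\end{prop}

\begin{proof}
Let $W$ be the closure of $(C\setminus\Supp D)\times X$ in the total space of $\bigoplus_i\cO(\lfloor a_iD\rfloor)$. Then $M(D)$ is the space of sections of $W\to C$. Let $\sigma$ be the section given by $f$. Near $z\in\Supp D$ the fiber coordinates are $u_i=s^{\lfloor t_za_i\rfloor}x_i$, so there $W$ is the pullback of $W_{-t_z}$ by the \'etale map $s$. By Lemma \ref{lem-chart}, $W\to C$ is smooth along $\sigma$, and $\Omega$ induces a rational section of $\sigma^*\omega_{W/C}^{\otimes m}$ with divisor $m\sum A(-t_z,S_z)z$. Thus $\deg\sigma^*T_W=2-2g-\sum A(-t_z,S_z)$, and Mori's estimate reads
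\[
\dim_{[\sigma]}\Mor(C,W)\ge(n+3)(1-g)-\sum A(-t_z,S_z).
\]
The sections form the fiber of $\Mor(C,W)\to\Mor(C,C)$ over the identity, where the target has dimension at most $h^0(T_C)\le3$.
\end{proof}

By a \emph{polynomial curve} we mean a nonconstant morphism $h\colon\bA^1\to X^\circ$. Its \emph{degree} is $\deg h=\max_i(\deg h_i)/a_i$. The next result says that a polynomial curve appears whenever a zero-free tuple acquires a zero in the limit.

\begin{prop}\label{prop-break}
Let $f$ be zero-free with polar divisor $D$, let $Z$ be an irreducible component of $M(D)$ through $f$, and let $c\in C\setminus\Supp D$. Suppose that $0\ne f'\in Z$ and $f'(c)=o$. Then there is a polynomial curve of degree at most $\tau:=\ord_cf'$.
\end{prop}

\begin{proof}
Let $\ell=\prod a_i$. The sections $f_i^{\ell/a_i}$ of $\cO(\ell D)$ have no common zero, and this is an open condition on $Z$ because $C$ is proper. Choose a $k[[\epsilon]]$-point $F$ of $Z$ with special point $f'$ and with generic point in this open set. Expanding in a uniformizer $s$ at $c$, we regard each $F_i$ as an element of $k[[\epsilon,s]]$. Let $K$ be the algebraic closure of $k((\epsilon))$, with valuation $v\colon K^*\to\bQ$, valuation ring $\cO_K$ and maximal ideal $\fm$. Each computation below takes place in a finite, hence complete, extension of $k((\epsilon))$.

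For $b\in\fm$ write $F_i(b+s)=\sum_jF_{ij}(b)s^j$. This series reduces to $f'_i(s)$ modulo $\fm$. Define
\[
\mu(b)=\min_i\frac{v(F_i(b))}{a_i},\qquad
\rho(b)=\sup_{i,\ j\ge1}\frac{a_i\mu(b)-v(F_{ij}(b))}{j}.
\]
We have $\mu(b)>0$ since $f'(c)=o$, and $\mu(b)<\infty$ by the choice of the generic point. By the definition of $\tau$, some $F_{ij}(b)$ with $j=\tau a_i$ is a unit. Hence
\begin{equation}\label{eq-rho}
\rho(b)\ge\mu(b)/\tau>0 .
\end{equation}
The terms in the supremum are at most $a_i\mu(b)/j$, so the supremum is attained.

Let $B$ be the set of points of $\fm$ at which some $F_i\ne0$ vanishes. By Weierstrass preparation, $B$ is finite and nonempty. \emph{Choose $b\in B$ with $\rho(b)$ maximal.} Take $\lambda,\delta\in K$ with $v(\lambda)=\mu(b)$ and $v(\delta)=\rho(b)$, and put
\[
H_i(s)=\lambda^{-a_i}F_i(b+\delta s).
\]
The coefficient of $s^j$ in $H_i$ has valuation $v(F_{ij}(b))+j\rho(b)-a_i\mu(b)$. This number is nonnegative, tends to infinity with $j$, and vanishes for some $i$ and some $j\ge1$. By \eqref{eq-rho} it is positive when $j>\tau a_i$. Also $H$ satisfies the equations of $X$, as they are homogeneous. So the reduction of $H$ is a nonconstant morphism $h\colon\bA^1\to X$ with $\deg h_i\le\tau a_i$ for all $i$.

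Suppose that $h(\bar\beta)=o$ for some $\bar\beta\in k$. Pick $i$ with $h_i\neq0$. Weierstrass preparation for $H_i(\bar\beta+s)$ gives a zero $\beta\in\cO_K$ of $H_i$ that reduces to $\bar\beta$. Then $b'=b+\delta\beta$ lies in $B$, and the tuple $\big(\lambda^{-a_i}F_i(b'+\delta s)\big)_i$ reduces to $h(\bar\beta+s)$. This reduction vanishes at $s=0$, so $\mu(b')>\mu(b)$. It is nonconstant, so for some $i$ and some $j\ge1$,
\[
v(F_{ij}(b'))+j\rho(b)=a_i\mu(b)<a_i\mu(b').
\]
Hence $\rho(b')>\rho(b)$, contrary to the choice of $b$. Therefore $h$ avoids $o$.
\end{proof}

To find $f'$, we use that $M(D)$ is a cone. Each irreducible component $Z$ is closed and invariant under $\bG_m$, which acts with positive weights, so $0\in Z$. By the theorem on fiber dimension, every morphism $\phi\colon Z\to T$ to a variety satisfies
\begin{equation}\label{eq-fiber}
\dim Z>\dim T\quad\Longrightarrow\quad\phi(f')=\phi(0)\ \text{ for some } 0\ne f'\in Z .
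\end{equation}

\begin{prop}\label{prop-p}
If $k=\overline{\bF}_p$ and $r>0$, then there is an admissible pair with $t>0$ and $A(t,S)\le n$.
\end{prop}

\begin{proof}
We first show that polynomial curves exist. For some $i$ the set $X\cap\{x_i=1\}$ is nonempty, and it contains a curve since $n\ge 2$. On the smooth projective model $C$ of this curve, the coordinates form a nonconstant tuple $f$ with $f_i=1$. So $f$ is zero-free, with polar divisor $D\neq0$. There are arbitrarily large $q$ such that $X$ is defined over $\bF_q$. For these, $(f_1^q,\dots,f_N^q)$ again satisfies the equations of $X$, and it is zero-free with polar divisor $qD$. As $-A(-qt_z,S_z)\ge qrt_z-n$, Proposition \ref{prop-bend} shows that for large $q$ this tuple lies on a component $Z$ of $M(qD)$ with $\dim Z>n$. Apply \eqref{eq-fiber} to the evaluation $Z\to X$ at a point $c\notin\Supp D$. Proposition \ref{prop-break} then gives a polynomial curve.

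Degrees are positive multiples of $1/\prod a_i$, so there is a polynomial curve $h$ of minimal degree $t$. It is zero-free on $\bP^1$, with polar divisor $t\cdot\infty$. Let $\xi\ne o$ be its coefficient in order $-t$ at $\infty$, and choose $S$ so that $(t,S)$ is admissible at $\xi$. By Proposition \ref{prop-bend} and \eqref{eq-dual}, $h$ lies on a component $Z$ of $M(t\cdot\infty)$ with
\[
\dim Z\ge A(t,S)+e.
\]
Taking the coefficient in order $-t$ at $\infty$ is a morphism $\psi\colon Z\to X\cap L_t$. The closure $Y$ of its image is irreducible and contains $\xi$. The projection $(x_j)_{j\in S}\colon X\to\bA^n$ is \'etale at $\xi$ and sends $Y$ into a coordinate subspace of dimension $e$. Hence $\dim Y\le e$.

Suppose that $A(t,S)>n$. Then \eqref{eq-fiber} applies to the morphism $Z\to X\times Y$, $f'\mapsto(f'(0),\psi(f'))$. It gives a nonzero tuple of polynomials $f'\in Z$ with $f'(0)=o$ and $\deg f'_i<ta_i$ for all $i$. In particular $\ord_0f'<t$. By Proposition \ref{prop-break} there is a polynomial curve of degree less than $t$, a contradiction.
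\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Spread out $X$ and $\Omega$ over a finitely generated subring $\Lambda\subset\bC$. After inverting one element of $\Lambda$, every geometric fiber is as in the Setting, with the same $n$, $a_i$ and $r$. The locus where $(t,S)$ is admissible is locally closed and depends only on $L_t$ and $S$, so there are finitely many such loci. After inverting another element, those that are empty over $\bC$ are empty in every fiber.

The residue field of $\Lambda$ at a maximal ideal is finite, and $r>0$ by Proposition \ref{prop-mld}. So on the corresponding geometric fiber, Proposition \ref{prop-p} gives an admissible pair with $t>0$ and $A(t,S)\le n$. This pair is also admissible over $\bC$, and the number $A(t,S)$ is the same there. By Proposition \ref{prop-mld}, $\mld(o,X)\le A(t,S)\le n$.
\end{proof}

\begin{exmp}
Let $X=\bA^n$ with weights $a_1\ge\dots\ge a_n$. Then $r=\sum a_j$ and $A(t,S)=\sum\lceil ta_j\rceil$. The polynomial curve $(s,1,\dots,1)$ has the minimal degree $t=1/a_1$, for which $A(t,S)=n$.
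\end{exmp}

\begin{exmp}
The choice of $b$ in Proposition \ref{prop-break} matters. On $\bA^2$ with weights $(2,3)$, take the family $F=(\epsilon^2+s,\epsilon^3+s)$ of \cite[Example 2.7]{LZ25}. Here $\tau=1/3$ and $B=\{-\epsilon^2,-\epsilon^3\}$. At $b=-\epsilon^2$ we find $\mu=2/3$, $\rho=2$ and $h=(0,s-1)$, which meets $o$. At $b=-\epsilon^3$ we find $\mu=1$, $\rho=3$ and the polynomial curve $h=(1,s)$ of degree $1/3$.
\end{exmp}

\section{Relation with orbifold rational curves}\label{sec-orb}

This comparison is not needed for the proof. Let $k=\bC$, assume that the action is effective, and let $\cY=[X^\circ/\bC^*]$. The set $X^\circ\cap L_t$ is the fixed locus of $\zeta=e^{2\pi\sqrt{-1}t}$. If $(t,S)$ is admissible at $\xi$, then $\zeta$ acts on $T_\xi X$ with eigenvalues $\zeta^{a_j}$, $j\in S$. Therefore
\[
A(t,S)=rt+\age(\zeta^{-1}).
\]
So Proposition \ref{prop-mld} is the upper bound contained in the formula of \cite[Proposition 2.1]{LZ25}, and \eqref{eq-dual} is the relation between $\age(\zeta)$ and $\age(\zeta^{-1})$ that led Li and Zhou to rational curves. A polynomial curve whose degree $t$ has denominator $\ell$ extends to a twisted map $\bP(1,\ell)\to\cY$ of anticanonical degree $rt$. For this map, $A(t,S)$ is the quantity written $d_{\zeta^{-1}}$ in \cite{LZ25}, and Proposition \ref{prop-p} plays the role of \cite[Proposition 2.6]{LZ25}. Where their argument constructs a whole limiting tree of twisted curves and keeps one end of it, Proposition \ref{prop-break} constructs only the end.

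\begin{thebibliography}{GNS26}

\bibitem[AGV08]{AGV08}
Dan Abramovich, Tom Graber, and Angelo Vistoli.
\newblock Gromov--Witten theory of Deligne--Mumford stacks.
\newblock {\em Amer. J. Math.}, 130:1337--1398, 2008.

\bibitem[Amb99]{Amb99}
Florin Ambro.
\newblock On minimal log discrepancies.
\newblock {\em Math. Res. Lett.}, 6:573--580, 1999.

\bibitem[AV02]{AV02}
Dan Abramovich and Angelo Vistoli.
\newblock Compactifying the space of stable maps.
\newblock {\em J. Amer. Math. Soc.}, 15:27--75, 2002.

\bibitem[BLR90]{BLR90}
Siegfried Bosch, Werner L\"utkebohmert, and Michel Raynaud.
\newblock {\em N\'eron models}.
\newblock Springer-Verlag, Berlin, 1990.

\bibitem[Bro78]{Bro78}
Robert Brody.
\newblock Compact manifolds and hyperbolicity.
\newblock {\em Trans. Amer. Math. Soc.}, 235:213--219, 1978.

\bibitem[CCK15]{CCK15}
Daewoong Cheong, Ionu\c{t} Ciocan-Fontanine, and Bumsig Kim.
\newblock Orbifold quasimap theory.
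\newblock {\em Math. Ann.}, 363:777--816, 2015.

\bibitem[CT09]{CT09}
Jiun-Cheng Chen and Hsian-Hua Tseng.
\newblock Cone theorem via Deligne--Mumford stacks.
\newblock {\em Math. Ann.}, 345:525--545, 2009.

\bibitem[Deb01]{Deb01}
Olivier Debarre.
\newblock {\em Higher-dimensional algebraic geometry}.
\newblock Springer-Verlag, New York, 2001.

\bibitem[GNS26]{GNS26}
Yoshinori Gongyo, Yusuke Nakamura, and Kohsuke Shibata.
\newblock Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs.
\newblock {\em arXiv:2612.20564}, 2026.

\bibitem[KM98]{KM98}
J\'anos Koll\'ar and Shigefumi Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge Univ. Press, Cambridge, 1998.

\bibitem[Lan26]{Lan26}
Alberto Landi.
\newblock Minimal log discrepancies are lower semicontinuous and bounded.
\newblock {\em arXiv:2611.30971}, 2026.

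\bibitem[LZ24]{LZ24}
Chi Li and Zhengyi Zhou.
\newblock K\"ahler compactification of $\bC^n$ and Reeb dynamics.
\newblock {\em arXiv:2409.10275}, 2024.

\bibitem[LZ25]{LZ25}
Chi Li and Zhengyi Zhou.
\newblock Minimal log discrepancy and orbifold curves.
\newblock {\em arXiv:2502.11847}, 2025.

\bibitem[Mor79]{Mori79}
Shigefumi Mori.
\newblock Projective manifolds with ample tangent bundles.
\newblock {\em Ann. of Math.}, 110:593--606, 1979.

\bibitem[Ols06]{Ols06}
Martin Olsson.
\newblock Hom-stacks and restriction of scalars.
\newblock {\em Duke Math. J.}, 134:139--164, 2006.

\bibitem[Zal75]{Zal75}
Lawrence Zalcman.
\newblock A heuristic principle in complex function theory.
\newblock {\em Amer. Math. Monthly}, 82:813--817, 1975.

\end{thebibliography}

\end{document}
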